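\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\I{\mathcal I}
\def\Z{\mathbf Z}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\allowdisplaybreaks

\title[Stable solutions of Hamiltonian systems]{Stable solutions of Hamiltonian elliptic systems with arbitrary nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study positive stable solutions of the system
\[
-\Delta u=f(v),\quad -\Delta v=g(u)\qquad\text{in }\R^d,
\]
where $f$ and $g$ are arbitrary nonnegative, nondecreasing functions. For a single equation, and for the Lane-Emden system, the Liouville theorem is known up to dimension $10$. We prove that the critical dimension of the general system is $6$. For nonlinearities comparable to $t^p$ and $t^q$, we find the exact threshold in every dimension: it is the Sobolev hyperbola of dimension $d-4$. If $f$ and $g$ are convex, the Liouville theorem holds for $d\le8$, holds for $d=9$ under slightly stronger convexity, and fails for $d=10$. The same method gives interior bounds for stable solutions up to the optimal dimension $9$, provided the nonlinearities do not oscillate at infinity.
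\end{abstract}

\maketitle

\section{Introduction}

The Hamiltonian system
\begin{equation}\label{sys}
-\Delta u=f(v),\quad -\Delta v=g(u)
\end{equation}
contains the Lane-Emden system, in which $f(t)=t^p$ and $g(t)=t^q$. Throughout, $u,v$ are positive $C^2$ functions and
\begin{equation}\label{mon}
f,g\in C^1(0,\infty)\ \text{ are nonnegative and nondecreasing.}
\end{equation}
A solution is \emph{stable} in an open set $\Omega\subset\R^d$ if there are positive functions $\phi,\psi\in C^2(\Omega)$ with
\begin{equation}\label{stab}
-\Delta\phi\ge f'(v)\psi,\quad -\Delta\psi\ge g'(u)\phi\qquad\text{in }\Omega.
\end{equation}

Two Liouville theorems single out dimension $10$. Dupaigne, Ghergu and Hajlaoui \cite{DGH} proved that the Lane-Emden system with $p,q\ge1$, $pq>1$, has no positive stable solution in $\R^d$ for $d\le10$. Dupaigne and Farina \cite{DF2} proved that positive stable solutions of the equation $-\Delta u=f(u)$ in $\R^d$ are constant for $d\le10$, whatever the locally Lipschitz function $f\ge0$. One might expect a common generalization. There is none: the critical dimension of \eqref{sys} is lower.

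\begin{thm}\label{th1}
\emph{(i)} Let $d\le6$ and assume \eqref{mon}. Every positive stable solution of \eqref{sys} in $\R^d$ is constant.

\emph{(ii)} For every $d\ge7$, there are smooth $f,g$ satisfying \eqref{mon} for which \eqref{sys} has a nonconstant, bounded, positive stable solution in $\R^d$.
\end{thm}

In higher dimensions, the answer depends on the order at which $f$ and $g$ vanish. We write $f\asymp t^p$ if $f(t)/t^p$ lies between two positive constants for all $t>0$. For pure powers, the existence of radial stable solutions is governed by the Joseph-Lundgren curve of \cite{CDG}. For nonlinearities that are only comparable to powers, a different curve takes over, and no symmetry is needed.

\begin{thm}\label{th2}
Let $d\ge7$ and $p,q>0$ with $pq>1$.

\emph{(i)} Assume that
\begin{equation}\label{hyp}
\frac1{p+1}+\frac1{q+1}\ge1-\frac2{d-4}.
\end{equation}
If $f,g$ satisfy \eqref{mon} and $f(t)\ge ct^p$, $g(t)\ge ct^q$ on $(0,1]$ for some $c>0$, then \eqref{sys} has no positive stable solution in $\R^d$.

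\emph{(ii)} If \eqref{hyp} fails, there are smooth nondecreasing $f\asymp t^p$ and $g\asymp t^q$ for which \eqref{sys} has a bounded, radial, positive stable solution in $\R^d$.
\end{thm}

In terms of the usual scaling exponents
\[
\alpha=\frac{2(p+1)}{pq-1},\qquad\beta=\frac{2(q+1)}{pq-1},
\]
condition \eqref{hyp} reads $\alpha+\beta\ge d-6$. The nonlinearities that we construct in part (ii) are not convex. Convexity raises the critical dimension, though not to $10$.

\begin{thm}\label{th3}
\emph{(i)} Assume \eqref{mon}. Suppose that $d\le8$ and $f,g$ are convex, or that $d=9$ and $f^\theta,g^\theta$ are convex for some $0<\theta<7/9$. Then every positive stable solution of \eqref{sys} in $\R^d$ is constant.

\emph{(ii)} Let $\theta\in(0,1]$. For every large enough $p$, there are $f,g\asymp t^p$ satisfying \eqref{mon}, with $f^\theta,g^\theta$ convex, for which \eqref{sys} has a bounded, radial, positive stable solution in $\R^{10}$.
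\end{thm}

\begin{rem}
For each $\theta<7/9$, the critical dimension in the class where $f^\theta,g^\theta$ are convex is therefore exactly $9$. For merely convex nonlinearities, one dimension remains undecided: we expect the Liouville theorem to hold for $d=9$, but we have not proved it.
\end{rem}

Part (i) of Theorem \ref{th3} comes from the following Hardy inequality, in which the weight is the Hamiltonian of the system.

\begin{thm}\label{th4}
Let $d\ge3$, let $f,g$ be convex and satisfy \eqref{mon}, and let $(u,v)$ be a positive stable solution in $\R^d$. Set $H=\int_{\inf v}^vf+\int_{\inf u}^ug$. Then, for all $z\in\R^d$ and $\xi\in C^1_c(\R^d)$,
\begin{equation}\label{hardy}
(d-3)\int_{\R^d}H\frac{\xi^2}{|x-z|^2}\,dx\le\int_{\R^d}H|\nabla\xi|^2\,dx.
\end{equation}
\end{thm}

A local version of \eqref{hardy} yields a priori bounds. We denote by $F,G$ the primitives of $f,g$ that vanish at $0$.

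\begin{thm}\label{th5}
Let $f,g\in C^2([0,\infty))$ be convex, with $f,g,f',g'>0$. Assume that either
\begin{itemize}
\item[(a)] $d\le8$ and $f\le C(1+F)^{5/4}$ for some constant $C$, or
\item[(b)] $d=9$ and both $ff''/f'^2$ and $gg''/g'^2$ have a limit at infinity.
\end{itemize}
Then every positive stable solution of \eqref{sys} in $B_2$ is bounded in $B_{1/2}$ by a constant depending only on $d,f,g$ and an upper bound for $\|u+v\|_{L^1(B_2)}$. The constant is uniform when $f,g$ are replaced by $\lambda f,\mu g$ with $(\lambda,\mu)$ in a compact subset of $(0,\infty)^2$.
\end{thm}

In case (a), nothing more is asked of $g$. The condition on $f$ limits oscillation rather than growth, and it allows $e^t$, $e^{t^2}$ or $e^{e^t}$. The theorem fails for $d\ge10$, already when $f=g$ is an exponential \cite{JL}.

Theorem \ref{th5} applies to the problem
\begin{equation}\label{dir}
-\Delta u=\lambda f(v),\quad-\Delta v=\mu g(u)\quad\text{in }\Omega,\qquad u=v=0\quad\text{on }\partial\Omega,
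\end{equation}
where $\Omega$ is smooth and bounded and $f(t)/t,\,g(t)/t\to\infty$. Montenegro \cite{Mo} showed that, along each ray of parameters $(\lambda,\mu)$, minimal classical solutions exist up to a finite endpoint. They are stable, and they increase to a weak solution in $L^1(\Omega)$, called extremal. He left its regularity open.

\begin{cor}\label{cor}
If $d,f,g$ are as in Theorem \ref{th5} and $f,g$ are superlinear, the extremal solutions of \eqref{dir} are classical inside $\Omega$. They are bounded if $\Omega$ is uniformly convex.
\end{cor}

Let us place these results among earlier ones. For a single equation, powers and exponentials were understood through the work of Joseph and Lundgren \cite{JL}, Crandall and Rabinowitz \cite{CR} and Farina \cite{Fa}. The limit in (b) goes back to \cite{CR}. General nonlinearities took much longer. Nedev \cite{Ne} proved regularity for $d\le3$, and Cabr\'e and Capella \cite{CC} treated radial solutions for $d\le9$. Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS} settled the general case. Their estimate is what allowed the Liouville theorem for $d\le4$ of \cite{DF1} to be extended to $d\le10$ in \cite{DF2}.

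For systems, Liouville theorems with general nonlinearities were obtained by Fazly and Ghoussoub \cite{FG} and by Fazly \cite{Fz}, for $d\le4$ or for radial solutions. They require a symmetric Jacobian matrix, which \eqref{sys} does not have. For the Lane-Emden system, the theorem of \cite{DGH} follows work of Cowan \cite{Co}, of Hajlaoui, Harrabi and Mtiri \cite{HHM} and of Mtiri and Ye \cite{MY}. In the subcritical range, nonexistence without stability has recently been announced in \cite{OA}. Concerning \eqref{dir}, Dupaigne, Farina and Sirakov \cite{DFS} proved boundedness for $d\le9$ when $f=g=e^t$, and Hajlaoui \cite{Ha} studied powers. Aghajani and Cowan \cite{AC} reached $d\le9$, in any smooth domain, when $f=g$ and the limit in (b) exists and is positive. The usual tools for \eqref{sys} are a pointwise comparison between $u$ and $v$ and the inequality
\begin{equation}\label{geom}
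\int\sqrt{f'(v)g'(u)}\,\xi^2\le\int|\nabla\xi|^2
\end{equation}
of \cite{CG,DFS}. No such comparison is available when $f$ and $g$ are unrelated. Moreover, \eqref{geom} says nothing when $f'(v)$ and $g'(u)$ have disjoint supports, as they do in our examples for Theorem \ref{th2}.

We therefore keep stability in its full strength, as a bound on the Newtonian interaction of two densities. This formulation, and the Schur test behind it, appear in the work of Cheng, Huang and Zou \cite{CHZ} and of Li and Souplet \cite{LS} on the Lane-Emden system in a half-space. Our main tool is the bilinear inequality
\[
\int_{\R^d}\frac{AB}{|x|^2}\,dx\le\iint\Gamma(x-y)\frac{|\nabla A(x)|}{|x|}\frac{|\nabla B(y)|}{|y|}\,dx\,dy,
\]
where $\Gamma$ is the Newtonian kernel. We apply it to localizations of $A=f(v)$ and $B=g(u)$. The terms containing $f(v)g(u)$ then cancel exactly, and what remains involves only the Hamiltonian. These test functions are relatives of those of Sternberg and Zumbrun \cite{SZ}, of \cite{Ne} and of \cite{CFRS}. Inequality \eqref{hardy} plays the part that the Hardy inequality with weight $u_r^2$ plays in \cite{CC}, but it requires no symmetry. In the counterexamples, we prescribe the solution and read off the nonlinearities, as Villegas \cite{Vi} did for one equation.

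\section{Stability in dual form}

From now on $d\ge3$, and $\Gamma(z)=c_d|z|^{2-d}$ solves $-\Delta\Gamma=\delta_0$. Adding dummy variables preserves \eqref{sys} and \eqref{stab}, so we may raise the dimension when convenient. We set
\[
a=f(v),\qquad b=g(u),\qquad\I(P,Q)=\iint\Gamma(x-y)\,P(x)\cdot Q(y)\,dx\,dy,
\]
where $P,Q$ are scalar or vector valued. We fix a smooth nonincreasing function $\chi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and write $\chi_R(x)=\chi(|x|/R)$. By convention, $0/0=0$ and $c/0=\infty$ for $c>0$.

\begin{lem}\label{dual}
Let $P,Q\ge0$ be measurable. If $(u,v)$ is stable in $\R^d$, then
\begin{equation}\label{schur}
2(1-\eps)\,\I(P,Q)\le\int\frac{P^2}{f'(v)}+\int\frac{Q^2}{g'(u)}
\end{equation}
with $\eps=0$. If $(u,v)$ is stable in $B_1$ and $P,Q$ vanish outside $B_\delta$, $\delta<1/4$, then \eqref{schur} holds with $\eps=(4\delta)^{d-2}$.
\end{lem}

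\begin{proof}
Let $\Gamma_\Omega$ be the Green function of $\Omega=\R^d$ or $B_1$. Since $\phi,\psi$ are positive and superharmonic, $\phi\ge\Gamma_\Omega(f'(v)\psi)$ and $\psi\ge\Gamma_\Omega(g'(u)\phi)$. We may assume that the right-hand side of \eqref{schur} is finite, and write $P=f'(v)P_1$, $Q=g'(u)Q_1$. Multiply
\[
2P_1(x)Q_1(y)\le P_1(x)^2\frac{\phi(y)}{\psi(x)}+Q_1(y)^2\frac{\psi(x)}{\phi(y)}
\]
by $\Gamma_\Omega(x,y)f'(v(x))g'(u(y))$ and integrate. This bounds $2\iint\Gamma_\Omega P(x)Q(y)$ by the right-hand side of \eqref{schur}. Finally, for $x,y\in B_\delta$ the maximum principle gives
\[
\Gamma_{B_1}(x,y)\ge\Gamma(x-y)-c_d2^{d-2}\ge\big(1-(4\delta)^{d-2}\big)\Gamma(x-y).\qedhere
\]
\end{proof}

To bound $\I$ from below, we use the generators of dilations and rotations, $Z_0=x\cdot\nabla$ and $Z_{ij}=x_i\partial_j-x_j\partial_i$. Put
\[
\Z A=|x|^{-2}\big(Z_0A,\ (Z_{ij}A)_{i<j}\big).
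\]
By Lagrange's identity, $|\Z A|=|\nabla A|/|x|$.

\begin{lem}\label{bil}
Let $A,B$ have compact support. If $A/|x|,\,B/|x|\in H^1(\R^d)$, then
\begin{equation}\label{id}
\int\frac{AB}{|x|^2}=\I(\Z A,\Z B)\le\I\Big(\frac{|\nabla A|}{|x|},\frac{|\nabla B|}{|x|}\Big).
\end{equation}
If $A,B\in H^1(\R^d)$, then
\begin{equation}\label{mirror}
\frac d{d-2}\int AB\le\I(|\nabla A|,|\nabla B|).
\end{equation}
\end{lem}

\begin{proof}
The form $\I$ is continuous on $L^2$ functions supported in a fixed ball. By Hardy's inequality and density, we may assume that $A,B\in C_c^\infty(\R^d\setminus\{0\})$.

Let $A_0=A/|x|^2$ and $w=\Gamma*(B/|x|^2)$. Then $\Z A=((Z_0+2)A_0,(Z_{ij}A_0))$. Convolution with $\Gamma$ commutes with $Z_{ij}$. By scaling, $\Gamma*(Z_0+2)h=Z_0(\Gamma*h)$ for every test function $h$. Hence
\begin{equation}\label{comm}
\Gamma*\Z B=\big(Z_0w,\ (Z_{ij}w)_{i<j}\big).
\end{equation}
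Since $|x|^2\Delta=(Z_0+d-2)Z_0+\sum_{i<j}Z_{ij}^2$, an integration by parts gives
\[
\I(\Z A,\Z B)=-\int A_0\,|x|^2\Delta w=\int\frac{AB}{|x|^2}.
\]
The inequality in \eqref{id} is Cauchy-Schwarz.

For \eqref{mirror}, let $M(z)=\Gamma(z)(\mathrm{Id}-2z\otimes z/|z|^2)$. This matrix is $\Gamma(z)$ times a reflection, so its norm is $\Gamma(z)$. Summing over repeated indices, we have $\partial_j(z_iz_j|z|^{-d})=z_i|z|^{-d}$, and so $\partial_{ij}(\Gamma z_iz_j/|z|^2)=\delta_0/(d-2)$ in the sense of distributions. Thus $-\partial_{ij}M_{ij}=\frac d{d-2}\delta_0$ and
\[
\frac d{d-2}\int AB=\iint M_{ij}(x-y)\,\partial_iA(x)\,\partial_jB(y)\le\I(|\nabla A|,|\nabla B|).\qedhere
\]
\end{proof}

\section{An energy estimate}

Let $(u,v)$ be a nonconstant positive solution in $\R^d$. By the Riesz decomposition theorem, $u=\inf u+\Gamma*a$ and $v=\inf v+\Gamma*b$. A positive constant has infinite potential, so if one component were constant, the other would be too. Hence $u>\inf u$ and $v>\inf v$ everywhere. After subtracting the infima and translating $f$ and $g$, we have
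\[
u=\Gamma*a>0,\qquad v=\Gamma*b>0,\qquad f(0^+)=g(0^+)=0.
\]
We call such a solution \emph{normalized}, and we set
\[
H=F(v)+G(u),\qquad e=av+bu.
\]
Then $0\le H\le e$ by monotonicity, and $H\not\equiv0$ because $a\not\equiv0$. The size of the solution at scale $R$ is measured by
\[
U(R)=\int_{\R^d}\frac{a(y)\,dy}{(R+|y|)^{d-2}},\qquad V(R)=\int_{\R^d}\frac{b(y)\,dy}{(R+|y|)^{d-2}}.
\]
These functions are bounded and decrease to $0$, and $U(R)\le CU(2R)$, $V(R)\le CV(2R)$. For $x'\in B_R$ we have $\fint_{B_R}\Gamma(x-y)\,dx\le C(R+|y|)^{2-d}\le C\Gamma(x'-y)$. It follows that
\begin{equation}\label{pot}
R^{2}\fint_{B_R}a+\fint_{B_R}u\le CU(R)\le C\inf_{B_R}u,
\end{equation}
and likewise for $b,v,V$. In this section and the next, $C$ depends only on $d$ unless stated otherwise.

Suppose now that $(u,v)$ is stable. Let $\omega\in C_c^\infty(\R^d)$ be nonnegative or, if $d\ge5$, let $\omega=\chi_R/|x|$. We have $|\nabla a|^2/f'(v)=\nabla a\cdot\nabla v$ and
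\[
\int\omega^2\nabla a\cdot\nabla v=\int\omega^2ab-\int\nabla(\omega^2)\cdot\nabla F(v)=\int\omega^2ab+\int F(v)\Delta(\omega^2).
\]
So Lemma \ref{dual} gives
\begin{equation}\label{basic}
2\,\I(\omega|\nabla a|,\omega|\nabla b|)\le2\int\omega^2ab+\int H\Delta(\omega^2).
\end{equation}

\begin{lem}\label{energy}
Every normalized stable solution satisfies, for all $R>0$,
\[
\int_{B_R}e\le CR^{d-2}U(R)V(R).
\]
\end{lem}

\begin{proof}
\noindent{\bf Step 1: A gain at short distances.}
Take $\omega\in C_c^\infty(B_2)$ with $0\le\omega\le1$ and $\omega=1$ in $B_{3/2}$. For $0<\eta<1$, let
\[
T(z)=\eta^{-2}\chi(2|z|/\eta)\,\Gamma(z)\,z\otimes z.
\]
Then $0\le T\le\Gamma\,\mathrm{Id}$, so the matrix $M=\Gamma\,\mathrm{Id}-T$ has norm at most $\Gamma$. Also $T\in W^{2,1}$ and $|T|+|\nabla T|\le C\eta^{-1}\Gamma$. Since $\partial_{ij}(z_iz_j|z|^{2-d})=6|z|^{2-d}$, we have $\partial_{ij}T_{ij}\ge6\eta^{-2}\Gamma-C_\eta$ in $\R^d\setminus\{0\}$. Integrating by parts in $x$ and in $y$,
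\begin{align*}
\I(\omega|\nabla a|,\omega|\nabla b|)&\ge\iint\omega(x)\omega(y)M_{ij}(x-y)\,\partial_ia(x)\,\partial_jb(y)\\
&=\int\omega^2ab+\iint a(x)b(y)\big[\omega(x)\omega(y)\,\partial_{ij}T_{ij}(x-y)+k(x,y)\big].
\end{align*}
Here $k$ is supported in $B_2\times B_2$ and
\[
k=\nabla\Gamma(x-y)\cdot\big(\omega(x)\nabla\omega(y)-\omega(y)\nabla\omega(x)\big)+\Gamma(x-y)\nabla\omega(x)\cdot\nabla\omega(y)+O(|T|+|\nabla T|).
\]
The factor multiplying $\nabla\Gamma$ is $O(|x-y|)$, so $|k|\le C\eta^{-1}\Gamma(x-y)$. We insert this into \eqref{basic} and use $\Gamma*b=v$ and $H\le e$. The terms $\int\omega^2ab$ cancel, leaving
\[
\I(\omega a,\omega b)\le C\eta\int_{B_2}e+C_\eta\int_{B_2}a\int_{B_2}b.
\]
In $B_1$ we have $v\le\Gamma*(\omega b)+CV(1)$ and $u\le\Gamma*(\omega a)+CU(1)$. By \eqref{pot}, we obtain
\begin{equation}\label{gain}
\int_{B_1}e\le C\eta\int_{B_2}e+C_\eta\int_{B_2}u\int_{B_2}v.
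\end{equation}

\noindent{\bf Step 2: Absorption.}
We use the covering argument of Simon \cite{Si}. The pair $(u,v)(x+r\,\cdot)$ is a normalized stable solution for the nonlinearities $r^2f,r^2g$. So \eqref{gain} gives, for every ball,
\begin{equation}\label{gain2}
r^{d+2}\int_{B_r(x)}e\le C\eta\,r^{d+2}\int_{B_{2r}(x)}e+C_\eta\int_{B_{2r}(x)}u\int_{B_{2r}(x)}v.
\end{equation}
Call $B_r(x)$ admissible if $B_{2r}(x)\subset B_{2R}$. Let $S<\infty$ be the supremum of $r^{d+2}\int_{B_r(x)}e$ over admissible balls. Cover an admissible ball by $C$ balls $B_{r/4}(x_j)$ with $x_j\in B_r(x)$. Each $B_{r/2}(x_j)$ is admissible, so \eqref{gain2} yields
\[
S\le C\eta S+C_\eta\int_{B_{2R}}u\int_{B_{2R}}v.
\]
Fixing $\eta$ small and using \eqref{pot}, we get $R^{d+2}\int_{B_R}e\le S\le CR^{2d}U(R)V(R)$.
\end{proof}

\section{The case of monotone nonlinearities}

The next lemma shows that the two components of a stable solution cannot both decay quickly.

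\begin{lem}\label{main}
Let $d\ge5$ and let $(u,v)$ be a normalized stable solution. Then, for all $R>0$,
\begin{equation}\label{mainest}
\int_{B_R}\frac H{|x|^4}\le\frac C{R^2}\int_0^Rr^{d-5}U(r)V(r)\,dr.
\end{equation}
In particular, $\limsup_{R\to\infty}R^{d-6}U(R)V(R)>0$.
\end{lem}

\begin{proof}
Let $\omega=\chi_R/|x|$ and $\dot\chi_R=Z_0\chi_R\le0$. Set
\[
A=\chi_Ra,\qquad B=\chi_Rb,\qquad A_1=|x|^{-2}\dot\chi_Ra,\qquad B_1=|x|^{-2}\dot\chi_Rb.
\]
Since $\chi_R$ is radial, $\chi_R\Z a=\Z A-(A_1,0)$, and this vector has length $\omega|\nabla a|$. The same holds for $b$. As $d\ge5$, we have $A/|x|,B/|x|\in H^1$, so \eqref{id} and \eqref{comm} apply. Dropping the term $\I(A_1,B_1)\ge0$, we find
\begin{equation}\label{lower}
\I(\omega|\nabla a|,\omega|\nabla b|)\ge\I(\chi_R\Z a,\chi_R\Z b)\ge\int\omega^2ab-\iint\frac{a(x)b(y)}{|x|^2|y|^2}\,k(x,y),
\end{equation}
where
\[
k(x,y)=\chi_R(x)\dot\chi_R(y)\,y\cdot\nabla_y\Gamma(x-y)+\dot\chi_R(x)\chi_R(y)\,x\cdot\nabla_x\Gamma(x-y).
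\]
This kernel vanishes unless $x,y\in B_{2R}$ and $\max(|x|,|y|)\ge R$. By the homogeneity of $\Gamma$,
\[
k=(2-d)\chi_R(x)\dot\chi_R(y)\Gamma(x-y)+\big(\dot\chi_R(x)\chi_R(y)-\chi_R(x)\dot\chi_R(y)\big)\,x\cdot\nabla_x\Gamma(x-y).
\]
The difference in parentheses is $O(|x-y|/R)$, so $|k|\le C\Gamma(x-y)$.

Let $J$ be the right-hand side of \eqref{mainest}. Since $U$ and $V$ decrease, $R^{d-6}U(R)V(R)\le CJ$. We split the double integral in \eqref{lower} into three parts. The part where $|x|,|y|\ge R/2$ is at most $CR^{-4}\int_{B_{2R}}av\le CJ$, by Lemma \ref{energy}. By \eqref{pot}, the part where $|x|<R/2$ is at most
\[
CR^{-d}\int_{B_{2R}}b\int_{B_R}\frac a{|x|^2}\le CR^{-2}V(R)\int_0^Rr^{d-5}U(r)\,dr\le CJ.
\]
The part where $|y|<R/2$ is symmetric.

Now \eqref{basic} and \eqref{lower} give $-\int H\Delta(\omega^2)\le CJ$. In $B_R$ we have $\Delta(\omega^2)=-2(d-4)|x|^{-4}$. The annulus $B_{2R}\setminus B_R$ contributes at most $CR^{-4}\int_{B_{2R}}e\le CJ$. This proves \eqref{mainest}.

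If $R^{d-6}U(R)V(R)\to0$, then $J\to0$ as $R\to\infty$. So $H\equiv0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}(i)]
We may assume that $d=6$. A nonconstant solution can be normalized, and then $U(R)V(R)\to0$. This contradicts Lemma \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}(i)]
Let $(u,v)$ be a positive stable solution. Since $f,g>0$ and the potentials of $a,b$ are finite, $\inf u=\inf v=0$. So the solution is already normalized. Constants may now depend on $f$ and $g$. For large $R$, \eqref{pot} gives $U\ge cR^2V^p$ and $V\ge cR^2U^q$. Hence
\[
U(R)\le CR^{-\alpha},\qquad V(R)\le CR^{-\beta}.
\]
If $\alpha+\beta>d-6$, this contradicts Lemma \ref{main}.

If $\alpha+\beta=d-6$, then \eqref{mainest} shows that $H|x|^{-4}\in L^1(\R^d)$. In $B_R$ we have $H\ge F(cV(R))\ge cV(R)^{p+1}$. Integrating over $B_R\setminus B_{R/2}$, we get $R^{d-4}V(R)^{p+1}\to0$. Since $\beta(p+1)=\alpha+\beta+2=d-4$, this means that $V(R)=o(R^{-\beta})$. Again Lemma \ref{main} is contradicted.
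\end{proof}

\section{The case of convex nonlinearities: a Hardy inequality for the Hamiltonian}

The weights used so far multiply $\nabla a$ and $\nabla b$. We now place them inside the gradient, which brings in the quantity
\[
K=\frac{a^2}{f'(v)}+\frac{b^2}{g'(u)}.
\]
In the next two lemmas, $\mathcal B$ is a ball centered at the origin. We assume that $u,v$ are positive and $C^2$ near $\overline{\mathcal B}$, that $K$ is bounded in $\mathcal B$, and that \eqref{schur} holds with some $\eps\le1/d$ for all $P,Q$ vanishing outside $\mathcal B$. The function $H$ is $F(v)+G(u)$ plus any constant.

\begin{lem}\label{local}
For every $\xi\in H^1_0(\mathcal B)$,
\begin{align}
\int\xi^2ab&\le\frac{d-2}2\int K|\nabla\xi|^2,\label{ab}\\
2\int H\dv\Big(\frac{\xi^2x}{|x|^2}\Big)&\le\int K\Big|\nabla\xi+\frac{\xi x}{|x|^2}\Big|^2+2\eps\int\xi^2ab.\label{key}
\end{align}
\end{lem}

\begin{proof}
By density, we may take $\xi\in C_c^\infty(\mathcal B\setminus\{0\})$. For any smooth $\omega$,
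\begin{equation}\label{expand}
\frac{|\nabla(\omega a)|^2}{f'(v)}=\nabla(\omega^2a)\cdot\nabla v+\frac{a^2}{f'(v)}|\nabla\omega|^2.
\end{equation}
Where $f'(v)=0$, both sides vanish, since $K<\infty$ forces $a=0$ there. A similar identity holds for $b$.

First take $\omega=\xi$. By \eqref{mirror}, \eqref{schur} and \eqref{expand},
\[
2(1-\eps)\frac d{d-2}\int\xi^2ab\le2\int\xi^2ab+\int K|\nabla\xi|^2.
\]
Since $\eps\le1/d$, this gives \eqref{ab}.

Next take $\omega=|x|\xi$, and apply \eqref{id} to $A=\omega a$, $B=\omega b$. By \eqref{schur},
\[
2(1-\eps)\int\xi^2ab\le\int\frac{|\nabla(\omega a)|^2}{|x|^2f'(v)}+\int\frac{|\nabla(\omega b)|^2}{|x|^2g'(u)}.
\]
An integration by parts shows that
\[
\int\frac{\nabla(\omega^2a)\cdot\nabla v}{|x|^2}=\int\xi^2ab+2\int\frac{\xi^2}{|x|^2}\,x\cdot\nabla F(v),
\]
and similarly for $b$. Since $\nabla\omega/|x|=\nabla\xi+\xi x/|x|^2$, identity \eqref{expand} and one more integration by parts give \eqref{key}.
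\end{proof}

\begin{lem}\label{decay}
Assume that $K\le\sigma H$ in $\mathcal B$ for some $\sigma>0$, and let $\gamma>0$ satisfy
\begin{equation}\label{gamma}
\sigma(d-4-\gamma)^2<8\gamma.
\end{equation}
There are $\eps_0,C>0$, depending only on $d,\sigma,\gamma$, such that if $\eps\le\eps_0$ and $B_{2R}\subset\mathcal B$, then
\[
\int_{B_R}H|x|^{\gamma-d}\le CR^{\gamma-d}\int_{B_{2R}}H.
\]
\end{lem}

\begin{proof}
Let $s=(d-2-\gamma)/2$ and $\xi=|x|^{-s}\chi_R$, which belongs to $H^1_0(\mathcal B)$. In $B_R$,
\[
\dv\Big(\frac{\xi^2x}{|x|^2}\Big)=\gamma|x|^{\gamma-d},\qquad\Big|\nabla\xi+\frac{\xi x}{|x|^2}\Big|^2=(s-1)^2|x|^{\gamma-d},\qquad|\nabla\xi|^2=s^2|x|^{\gamma-d}.
\]
In $B_{2R}\setminus B_R$, these three quantities are $O(R^{\gamma-d})$. By Lemma \ref{local},
\[
\big(2\gamma-\sigma(s-1)^2-\eps(d-2)\sigma s^2\big)\int_{B_R}H|x|^{\gamma-d}\le CR^{\gamma-d}\int_{B_{2R}}H.
\]
Condition \eqref{gamma} says exactly that $2\gamma>\sigma(s-1)^2$.
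\end{proof}

Convexity is used only to compare $K$ with $H$. Suppose that $f(0^+)=0$ and that $h=f^\theta$ is convex, with $0<\theta\le1$. If $f(t)>0$, the tangent to $h$ at $t$ vanishes at the point $t-h(t)/h'(t)\ge0$. Since $h$ lies above this tangent,
\[
F(t)\ge\int_0^{h(t)/h'(t)}\big(h'(t)y\big)^{1/\theta}dy=\frac{f(t)^2}{(1+\theta)f'(t)}.
\]
So, if $f^\theta$ and $g^\theta$ are convex, every normalized solution satisfies
\begin{equation}\label{KH}
K\le(1+\theta)H.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th4}]
We may assume that $(u,v)$ is normalized and that $z=0$. We use \eqref{key} with $\eps=0$ and $K\le2H$. The terms containing $\xi\,x\cdot\nabla\xi$ are the same on both sides, and what is left is
\[
(d-2)\int H\frac{\xi^2}{|x|^2}\le\int H|\nabla\xi|^2+\int H\frac{\xi^2}{|x|^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}(i)]
We may assume that either $d=8$ and $\theta=1$, or $d=9$ and $\theta<7/9$. In both cases $(1+\theta)(d-6)^2<16$, which is \eqref{gamma} for $\sigma=1+\theta$ and $\gamma=2$. If there is a nonconstant solution, normalize it. By \eqref{KH} and Lemmas \ref{decay} and \ref{energy},
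\[
\int_{B_R}H|x|^{2-d}\le CR^{2-d}\int_{B_{2R}}e\le CU(R)V(R)\to0\quad\text{as }R\to\infty.
\]
Hence $H\equiv0$, which is a contradiction.
\end{proof}

\section{Interior regularity}

\begin{proof}[Proof of Theorem \ref{th5}]
In case (a), we may assume that $d=8$.

\medskip
\noindent{\bf Step 1: Choice of exponents.}
We claim that, possibly after exchanging the two equations, there are $\sigma\le2$, $\gamma>0$ and $0<\kappa\le d/(d-2)$ such that \eqref{gamma} holds and
\begin{equation}\label{exps}
\kappa\gamma<2,\qquad f^2/f'\le\sigma F+C,\qquad g^2/g'\le\sigma G+C,\qquad f\le C(1+F)^\kappa.
\end{equation}
We have $(f^2/f')'=(2-ff''/f'^2)f$, and likewise for $g$. So $\sigma=2$ is always allowed. In case (a), take $(\sigma,\gamma,\kappa)=(2,\,1.55,\,1.25)$.

In case (b), let $\tau$ be the limit of $ff''/f'^2$. We may assume that it is the smaller of the two limits. Both are at most $1$: for instance, $f/f'$ is positive and its derivative tends to $1-\tau$. By l'H\^opital's rule,
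\[
\frac{f^2}{f'F}\to2-\tau,\qquad\frac{\log f}{\log F}\to\frac1{2-\tau}.
\]
So any $\sigma>2-\tau$ and any $\kappa>1/(2-\tau)$ satisfy the last three conditions in \eqref{exps}. If $\tau>2/9$, choose $\sigma<16/9$, then $\gamma<2$ close to $2$, then $\kappa>1$ close to $1$. If $\tau\le2/9$, take $(\sigma,\gamma,\kappa)=(2,\,3,\,0.6)$. This proves the claim.

Adding a constant to $H=F(v)+G(u)$, we now have
\[
H\ge1,\qquad K\le\sigma H,\qquad a\le CH^\kappa.
\]

\noindent{\bf Step 2: A reverse H\"older inequality.}
Fix a point of $B_1$ and take it as the origin, so that $(u,v)$ is stable in the unit ball. By Lemma \ref{dual}, we can choose $\delta=\delta(d,\sigma,\gamma)<1/4$ such that Lemmas \ref{local} and \ref{decay} apply in $\mathcal B=B_\delta$.

Let $D=f'(v)|\nabla v|^2+g'(u)|\nabla u|^2$. Then $\Delta H=D-2ab$ and $|\nabla H|^2\le KD\le2HD$. For $\xi\in C^1_c(B_\delta)$, inequality \eqref{ab} gives
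\[
\int\xi^2D=2\int\xi^2ab-2\int\xi\nabla\xi\cdot\nabla H\le C\int H|\nabla\xi|^2+\frac12\int\xi^2D.
\]
Since $|\nabla\sqrt H|^2\le D/2$, Sobolev's inequality yields
\begin{equation}\label{rh}
\|\xi^2H\|_{L^{d/(d-2)}}\le C\int H|\nabla\xi|^2.
\end{equation}
Take $\xi=\zeta^{(d+2)/2}$, where $\zeta$ is a cut-off function in $B_\delta$ equal to $1$ in $B_{\delta/2}$. By H\"older's inequality, the right-hand side of \eqref{rh} is at most
\[
C\int H\zeta^d\le C\|\xi^2H\|_{L^{d/(d-2)}}^{d/(d+2)}\Big(\int_{B_\delta}\sqrt H\Big)^{4/(d+2)}.
\]
Now $\sqrt H\le C+a+b+u+v$. Testing \eqref{sys} with a cut-off function shows that $\int_{B_\delta}(a+b)\le C\int_{B_1}(u+v)$. Hence $\int_{B_{\delta/2}}H\le C$.

\medskip
\noindent{\bf Step 3: Conclusion.}
By Lemma \ref{decay} with $R=\delta/4$, we have $\fint_{B_r}H\le Cr^{-\gamma}$ for $r\le\delta/4$. Applying \eqref{rh} with $\xi=\chi_r$, and recalling that $\kappa\le d/(d-2)$, we get
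\[
\fint_{B_r}a\le C\fint_{B_r}H^\kappa\le C\Big(\fint_{B_{2r}}H\Big)^\kappa\le Cr^{-\kappa\gamma}\qquad\text{for }r\le\delta/8.
\]
Since $\kappa\gamma<2$, the mean value formula gives
\[
u(0)\le\fint_{B_{\delta/8}}u+\int_0^{\delta/8}\frac rd\fint_{B_r}a\,dr\le C.
\]
So $u$, and therefore $g(u)$, is bounded in the original ball $B_1$. The second equation then bounds $v$ in $B_{1/2}$. The nonlinearities entered only through \eqref{exps} and a local bound on $g$, which gives the uniformity in $(\lambda,\mu)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The minimal solutions are stable and lie below the extremal solution, so they are bounded in $L^1(\Omega)$. By Theorem \ref{th5}, rescaled, they are uniformly bounded on compact subsets of $\Omega$. Elliptic regularity gives the first claim. If $\Omega$ is uniformly convex, the moving plane method for cooperative systems \cite{Tr} applies. As in \cite{DLN}, it bounds $u$ and $v$ in a fixed neighborhood of $\partial\Omega$ by a constant times their $L^1$ norms.
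\end{proof}

\section{Stable solutions beyond the critical dimensions}

In both constructions, $f'(v)$ and $g'(u)$ are made large at different distances from the origin.

\begin{proof}[Proof of Theorems \ref{th2}(ii) and \ref{th1}(ii)]
If $d\ge7$, condition \eqref{hyp} fails for large $p=q$. So it is enough to prove Theorem \ref{th2}(ii). Set
\[
\eta=\frac{d-6-\alpha-\beta}2>0,\qquad m=\alpha+2+\eta,\qquad n=\beta+2+\eta,\qquad\nu=\frac m{d-2},
\]
so that $m+n=d-2$. Take $\Lambda$ large, with $\Lambda^\nu,\Lambda^{1-\nu}\ge2$, and let $r_j=\Lambda^j$, $s_j=\Lambda^{j+\nu}$ for $j\ge0$. Thus $2r_j\le s_j$ and $2s_j\le r_{j+1}$.

\medskip
\noindent{\bf Step 1: The solution.}
Define
\[
a=\sum_{j\ge0}r_j^{-\alpha-2}\chi_{r_j},\qquad b=\sum_{j\ge0}s_j^{-\beta-2}\chi_{s_j},\qquad u=\Gamma*a,\qquad v=\Gamma*b.
\]
These functions are smooth, radial and nonincreasing in $r=|x|$. Up to constants depending on $\Lambda$, they are comparable to $1+r$ raised to the powers $-\alpha-2$, $-\beta-2$, $-\alpha$ and $-\beta$ respectively. Moreover,
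\[
-u'(r)\ge\frac rd\,a(r)>0,\qquad-v'(r)\ge\frac rd\,b(r)>0\qquad\text{for }r>0.
\]
So the relations $f(v(r))=a(r)$ and $g(u(r))=b(r)$ define smooth nondecreasing functions on $(0,v(0)]$ and $(0,u(0)]$, constant near the right endpoints. Since $p\beta=\alpha+2$ and $q\alpha=\beta+2$, they extend to smooth nondecreasing functions $f\asymp t^p$ and $g\asymp t^q$ on $(0,\infty)$. By construction, $(u,v)$ solves \eqref{sys}.

\medskip
\noindent{\bf Step 2: Stability.}
In this step, constants do not depend on $\Lambda$ or $j$. The function $f'(v)=a'/v'$ vanishes outside the annuli $r_j\le r\le2r_j$, on which $b\ge s_j^{-\beta-2}$. The function $g'(u)=b'/u'$ vanishes outside the annuli $s_j\le r\le2s_j$, on which $a\ge r_{j+1}^{-\alpha-2}$. On these annuli, respectively,
\[
f'(v)\le Cr_j^{-\alpha-4}s_j^{\beta+2},\qquad g'(u)\le Cs_j^{-\beta-4}r_{j+1}^{\alpha+2}.
\]
Let $h(x)=(1+|x|^2)^{-(d-2)/2}$, so that $-\Delta h=d(d-2)(1+|x|^2)^{-(d+2)/2}$. Put
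\[
\phi=\sum_{j\ge0}r_j^{-m}h(x/r_j),\qquad\psi=\sum_{j\ge0}s_j^{-n}h(x/s_j).
\]
Both functions are positive and superharmonic. On $r_j\le r\le2r_j$ we have $-\Delta\phi\ge cr_j^{-m-2}$ and
\[
\psi\le\sum_{i\ge j}s_i^{-n}+r_j^{2-d}\sum_{i<j}s_i^m\le Cs_j^{-n},
\]
because $\nu n=(1-\nu)m$. On this annulus, therefore,
\[
f'(v)\psi\le Cr_j^{-\alpha-4}s_j^{-\eta}=C\Lambda^{-\nu\eta}r_j^{-m-2}.
\]
In the same way, on $s_j\le r\le2s_j$ we have $-\Delta\psi\ge cs_j^{-n-2}$ and $\phi\le Cr_{j+1}^{-m}$, so that
\[
g'(u)\phi\le C\Lambda^{-(1-\nu)\eta}s_j^{-n-2}.
\]
Hence \eqref{stab} holds in $\R^d$ when $\Lambda$ is large.
\end{proof}

For convex nonlinearities, $f'(v)$ and $g'(u)$ cannot have disjoint supports. In dimension $10$, however, a small oscillation with opposite phases is enough.

\begin{proof}[Proof of Theorem \ref{th3}(ii)]
Let $\rho=\sqrt{1+r^2}$ and $t=\log\rho$, and let a dot denote $d/dt$. Write $\Delta_n$ for the radial Laplacian in dimension $n$. For a function $w$ of $t$,
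\begin{equation}\label{lap}
-\Delta_nw=-\rho^{-2}\big(\ddot w+(n-2)\dot w\big)+\rho^{-4}\big(\ddot w-2\dot w\big).
\end{equation}

\noindent{\bf Step 1: The solution.}
For small $\eta>0$ and $m>2$ close to $2$, set
\[
W_\pm=\rho^{-m}(1\pm\eta\cos t),\qquad u=\int_r^\infty sW_+\,ds,\qquad v=\int_r^\infty sW_-\,ds,
\]
where $W_\pm$ is viewed as a function of the radius. In $\R^{10}$,
\[
a:=-\Delta u=10W_++(1-\rho^{-2})\dot W_+,\qquad a'(r)=r\Delta_{12}W_+,
\]
and $b:=-\Delta v$ is given by the same formulas with $W_-$. Thus $a,b$ are comparable to $\rho^{-m}$, and $u,v$ to $\rho^{2-m}$. Define $f,g$ by $f(v)=a$ and $g(u)=b$. On their domains, they are comparable to the power of exponent $p=m/(m-2)$. Moreover, $f'(v)=\Phi_+$ and $g'(u)=\Phi_-$, where by \eqref{lap}
\[
\Phi_\pm=\frac{-\Delta_{12}W_\pm}{W_\mp}=\rho^{-2}P_\pm(t)+\rho^{-4}Q_\pm(t).
\]
The functions $P_\pm,Q_\pm$ are $2\pi$-periodic and depend smoothly on $(\eta,m)$.

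At $(\eta,m)=(0,2)$, we have $\Phi_\pm=16\rho^{-2}+8\rho^{-4}$ and $a=8\rho^{-2}+2\rho^{-4}$. Then $\Phi_+/a$ decreases in $t$ and $\dot a/a\le-2$, so
\[
\frac d{dt}\log\big(\Phi_+a^{\theta-1}\big)\le-2\theta.
\]
By periodicity, the left-hand side depends continuously on $(\eta,m)$, uniformly in $t\ge0$. So, for $(\eta,m)$ near $(0,2)$, the function $(f^\theta)'(v)=\theta\Phi_+a^{\theta-1}$ is positive and increases with $v$. Hence $f^\theta$ is increasing and convex, and so is $g^\theta$. Beyond $v(0)$, extend $f^\theta$ by its tangent line plus $(\,\cdot-v(0))^{\theta p}$, and do the same for $g$. When $\theta p>1$, this gives $C^1$ functions with all the required properties.

\medskip
\noindent{\bf Step 2: Stability.}
We look for $\phi=\rho^{-4}y_+$ and $\psi=\rho^{-4}y_-$, where
\[
y_\pm=1\pm\eta\Big(\cos t+\frac2{11}\sin t\Big)+\eta^2z,\qquad z=\frac3{22}\cos2t-\frac34\sin2t.
\]
By \eqref{lap},
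\begin{equation}\label{test}
\rho^6\big(-\Delta\phi-\Phi_+\psi\big)=\big[16y_+-\ddot y_+-P_+y_-\big]+\rho^{-2}\big[16+O(\eta)+O(m-2)\big].
\end{equation}
For $m=2$,
\[
P_+=\frac{16+\eta(17\cos t+6\sin t)}{1-\eta\cos t},\qquad
\frac{y_-}{1-\eta\cos t}=1-\frac{2\eta}{11}\sin t+\eta^2\Big(z-\frac2{11}\sin t\cos t\Big)+O(\eta^3).
\]
In the first bracket of \eqref{test}, the terms of order $0$ and $1$ in $\eta$ cancel. That bracket equals
\[
\eta^2\Big(-\ddot z+6\sin t\cos t+\frac{12}{11}\sin^2t\Big)+O(\eta^3)=\frac6{11}\eta^2+O(\eta^3).
\]
Changing $\eta$ into $-\eta$ gives the same expansion for $-\Delta\psi-\Phi_-\phi$. Fix $\eta$ so small that all the brackets are positive for $m=2$. By periodicity, they remain positive for every $m>2$ close enough to $2$, that is, for every large enough $p$. Thus \eqref{stab} holds in $\R^{10}$.
\end{proof}

\end{document}
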